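\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\0}{\Omega}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Capillary-gravity waves with bounded vorticity]{Capillary-gravity water waves with bounded vorticity: short proofs of existence and regularity}
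\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of A.-V. Matioc and B.-V. Matioc on the existence of periodic capillary-gravity water waves with an arbitrary bounded vorticity function and real-analytic streamlines.
The height function formulation is solved as it stands, in a space of absolutely convergent Fourier series.
The required estimate comes from the maximum principle for an ordinary differential equation, and the dispersion relation is settled by concavity.
No weak formulation, Schauder estimate, or regularity theorem is used.
Independently of this, we derive their a priori analyticity theorem for weak solutions from the inverse function theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

We study steady periodic water waves which are driven by gravity and surface tension and which ride on a current whose vorticity is only known to be bounded.
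Such currents include layered ones, in which the vorticity jumps from one layer to the next, as in models of wind drift near the surface.
We refer to \cite{Con11} for the physical background.

For regular vorticity functions and flows without stagnation points, periodic waves were constructed by Constantin and Strauss \cite{CS04} in the pure gravity case and by Wahl\'en \cite{W06} in the presence of surface tension.
Discontinuous vorticity was treated in \cite{CS11} for gravity waves.
With surface tension, Martin and B.-V. Matioc \cite{MaM14a} dealt with step functions, and A.-V. Matioc and B.-V. Matioc \cite{MM14} with all bounded vorticity functions.
The method of \cite{MM14} was extended in \cite{MaM14b} to vorticity functions in $L_r$, $1<r<\infty$.
The analyticity of the streamlines of rotational waves was investigated, under various assumptions, in \cite{CLW13, CE11, EM14, H10, MM14}.

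The papers \cite{MaM14b, MM14} are the closest to the present one, and they share the same strategy.
The surface condition is rewritten in nonlocal form, and weak solutions of class $C^{1+\alpha}$ are found by Schauder theory and bifurcation.
The bifurcation points are located by studying a Wronskian, for which \cite{MM14} refers to five lemmas in \cite{MaM14a}.
A separate regularity theorem, proved in \cite{MM14} by an induction over all horizontal derivatives, then shows that the weak solutions are strong and have analytic streamlines.

Our first aim is to prove the existence theorem of \cite{MM14} without these steps.
We expand the height function in a Fourier series in the horizontal variable, take the supremum of each coefficient over the vertical variable, and only then sum over the frequencies, with an exponential weight.
In the resulting space, second order horizontal derivatives have traces on the surface, bounded vorticity functions are multipliers, and all functions have analytic streamlines.
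Moreover, the linearized Dirichlet problem can be inverted one frequency at a time.
This reduces the problem to an equation on the surface whose linearization is a Fourier multiplier.
The symbol is convex in the square of the frequency, and this yields the simplicity of the kernel and the bound for the inverse at once.
Apart from basic facts on linear ordinary differential equations, the proof uses only the inverse and implicit function theorems.

Our second aim is a short proof of the a priori regularity theorem of \cite{MM14}, which the existence proof no longer needs.
We show that a weak solution is locally an analytic function of finitely many Fourier coefficients of its profile, and that these coefficients vary analytically when the wave is translated.

Several of the ingredients have been used elsewhere.
Spaces of Wiener type on a strip, with estimates for the constant coefficient Poisson problem, appear in \cite{GGS19, GS20}.
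Bifurcation in spaces of analytic functions is carried out in \cite{BMV22} for irrotational waves and in \cite{CN26} for constant vorticity, and \cite{CH26} treats constant vorticity in a weighted Fourier algebra.
Variational descriptions of the dispersion relation are standard, cf. \cite{CS04}; see also \cite{FMW26}.
The division by the amplitude in Section \ref{Sec:4} is the argument of Crandall and Rabinowitz \cite{CR71}.
Section \ref{Sec:5} combines the use of translations as a parameter \cite{A90, CE11} with the idea of obtaining regularity from determining modes \cite{HR03}.
Our contribution is the choice of a setting in which rough vorticity and the curvature term cause no difficulty, and the shorter proofs that result.

The paper is organized as follows.
Section \ref{Sec:2} contains the model and the statement of the existence result, Theorem \ref{MT}.
In Section \ref{Sec:3} we reduce the problem to the wave surface, and in Section \ref{Sec:4} we prove Theorem \ref{MT}.
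Section \ref{Sec:5}, which is independent of the two preceding sections, is devoted to the regularity result, Theorem \ref{MT2}.

\section{The mathematical model and the existence result}\label{Sec:2}

\paragraph{\bf The mathematical model}
Consider a two-dimensional, inviscid, incompressible fluid of unit density above the flat bed $y=-d$.
Let $g>0$ be the gravitational acceleration and $\sigma>0$ the coefficient of surface tension.
A wave of period $2\pi$ and speed $c$ is a steady flow in the frame moving with it.
If the velocity field $(u,v)$ satisfies $u<c$, then the stream function $\psi$, defined by $\nabla\psi=(-v,u-c)$ and $\psi=0$ on the surface, decreases strictly with $y$.
Hence $(q,p):=(x,-\psi)$ are coordinates in which the fluid occupies the fixed domain
\[
\0:=\s\times I,\qquad \s:=\R/2\pi\Z,\qquad I:=(p_0,0),
\]
where $p_0<0$ is the relative mass flux.
The vorticity $u_y-v_x$ is a function $\gamma$ of $p$ alone.
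For the height above the bed, $h(q,p):=y+d$, the Euler equations and their boundary conditions become
\begin{equation}\label{PB}
\left\{
\begin{array}{rll}
(1+h_q^2)h_{pp}-2h_ph_qh_{pq}+h_p^2h_{qq}-\gamma(p)h_p^3&=0&\text{in $\0$},\\[1ex]
\displaystyle 1+h_q^2+(2gh-Q)h_p^2-2\sigma \frac{h_p^2h_{qq}}{(1+h_q^2)^{3/2}}&=0&\text{on $p=0$},\\[1ex]
h&=0&\text{on $p=p_0$},
\end{array}
\right.
\end{equation}
and the condition $u<c$ becomes
\begin{equation}\label{PBC}
\min_{\ov\0}h_p>0.
\end{equation}
See \cite{Con11, MaM14b} for the equivalence of the formulations.
The Bernoulli constant $Q\in\R$ is part of the unknown.
The streamlines are the graphs of the functions $h(\cdot,p)-d$, and the wave surface corresponds to $p=0$.
In Theorem \ref{MT} the first equation of \eqref{PB} holds almost everywhere and the boundary conditions hold pointwise.
\smallskip

\paragraph{\bf Laminar flows}
Let $\gamma\in L_\infty(I)$ and set
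\[
\Gamma(p):=\int_0^p\gamma(s)\,ds,\qquad \lambda_-:=2\min_{[p_0,0]}\Gamma,\qquad \lambda_+:=2\max_{[p_0,0]}\Gamma.
\]
For $\lambda>\lambda_+$ we define
\begin{equation}\label{LF}
a_\lambda:=\sqrt{\lambda-2\Gamma},\qquad H_\lambda(p):=\int_{p_0}^p\frac{ds}{a_\lambda(s)},\qquad Q(\lambda):=\lambda+2gH_\lambda(0).
\end{equation}
The function $a_\lambda$ is positive and Lipschitz continuous, with $a_\lambda'=-\gamma/a_\lambda$ and $a_\lambda(0)=\lambda^{1/2}$.
Thus $H_\lambda''=\gamma/a_\lambda^3$, and $H_\lambda$ solves \eqref{PB}-\eqref{PBC} with $Q=Q(\lambda)$.
It is a laminar flow, that is, its streamlines are horizontal.

The integral $\int_Ia_\lambda^{-3}\,dp$ decreases continuously and strictly to $0$ as $\lambda\to\infty$.
It tends to $\infty$ as $\lambda\searrow\lambda_+$, since $\lambda_+-2\Gamma(p)\leq2\|\gamma\|_\infty|p-p_*|$ if $p_*$ is a maximum point of $\Gamma$.
So there is a unique $\lambda_0>\lambda_+$ with
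\begin{equation}\label{L0}
\int_Ia_{\lambda_0}^{-3}\,dp=\frac1g.
\end{equation}

The following is Theorem 2.1 of \cite{MM14}, together with Remark 2.2 of that paper.

\begin{thm}[Existence result]\label{MT}
For every $\gamma\in L_\infty(I)$ there are an integer $n\geq1$ and connected curves $\cC_k$, $k=1,2,\ldots$, of solutions of \eqref{PB}-\eqref{PBC} such that every $h\in\cC_k$ has the following properties:
\begin{itemize}
\item[$(i)$] $h\in W^2_\infty(\0)$;
\item[$(ii)$] $h(\cdot,p)$ is real-analytic for each $p\in[p_0,0]$.
\end{itemize}
One point of $\cC_k$ is a laminar flow.
Every other point is a wave of minimal period $2\pi/(kn)$ which has exactly one crest and one trough per period and is symmetric about its crest line.
One can take $n=1$ if
\begin{equation}\label{d2}
\int_{p_0}^0a_{\lambda_0}(p)\Big(\int_{p_0}^pa_{\lambda_0}^{-3}(s)\,ds\Big)^2dp<\frac{\sigma}{g^2}.
\end{equation}
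\end{thm}

\begin{rem}
The proof gives a real-analytic curve in $W^2_\infty(\0)$ of waves of minimal period $2\pi/m$ for every integer $m\geq n$, as in \cite{MaM14b}.
\end{rem}

We use the inverse and implicit function theorems for real-analytic maps between Banach spaces \cite[Chapter 4]{BT03}: if the derivative, respectively the relevant partial derivative, is an isomorphism at a point, then the local inverse, respectively the implicit function, exists and is real-analytic.

\section{An equivalent equation on the wave surface}\label{Sec:3}

\paragraph{\bf The functional analytic setting}
Let $\cA$ be the space of real-valued functions
\[
f(q,p)=\sum_{j\in\Z}\hat f_j(p)e^{ijq}\qquad\text{with}\qquad\|f\|_\cA:=\sum_{j\in\Z}e^{|j|}\|\hat f_j\|_{L_\infty(I)}<\infty.
\]
Since $e^{|j+l|}\leq e^{|j|}e^{|l|}$, this is a Banach algebra.
It is continuously embedded in $L_\infty(\0)$, and it contains $\gamma$.

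Fix an integer $m\geq1$ and put $J:=\{0,m,2m,\ldots\}$ and $\la j\ra:=1+j$.
For $w\in W^2_\infty(I)$ and $j\geq0$ let
\[
|w|_j:=\|w''\|_\infty+\la j\ra\|w'\|_\infty+\la j\ra^2\|w\|_\infty.
\]
We work in the following Banach spaces of cosine series, with real coefficients and with the indicated sums as norms:
\begin{align*}
X&:=\Big\{\sum_{j\in J}h_j(p)\cos(jq)\,:\,h_j\in W^2_\infty(I),\ h_j(p_0)=0,\ \sum_{j\in J}e^j|h_j|_j<\infty\Big\},\\
Y&:=\Big\{\sum_{j\in J}f_j(p)\cos(jq)\,:\,f_j\in L_\infty(I),\ \sum_{j\in J}e^j\|f_j\|_\infty<\infty\Big\},\\
Z_l&:=\Big\{\sum_{j\in J}\eta_j\cos(jq)\,:\,\eta_j\in\R,\ \sum_{j\in J}e^j\la j\ra^l|\eta_j|<\infty\Big\},\qquad l=0,2.
\end{align*}
Thus $Y$ is the closed subalgebra of $\cA$ formed by the functions that are even and $2\pi/m$-periodic in $q$, and $Z_0$ is the subalgebra of those that are also independent of $p$.
Three facts can be read off from the norms.
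\begin{itemize}
\item[(a)] All partial derivatives of order at most two are bounded operators from $X$ to $\cA$. In particular, $X\hookrightarrow W^2_\infty(\0)$.
\item[(b)] The traces $h\mapsto h(\cdot,0)\in Z_2$ and $h\mapsto h_p(\cdot,0)\in Z_0$ are bounded on $X$.
\item[(c)] If $h\in X$ and $p\in[p_0,0]$, the series for $h(\cdot,p)$ converges uniformly on the complex strip $|\operatorname{Im}q|\leq1$. Hence $h(\cdot,p)$ is real-analytic.
\end{itemize}

Denote by $\cN(h)$ the left-hand side of the first equation of \eqref{PB}, and let
\[
\cB(h):=\Big(\frac{1+h_q^2}{2h_p^2}+gh-\frac{\sigma h_{qq}}{(1+h_q^2)^{3/2}}\Big)\Big|_{p=0}.
\]
For $h\in X$ satisfying \eqref{PBC}, problem \eqref{PB} reads $\cN(h)=0$, $\cB(h)=Q/2$.
Both operators preserve evenness and periodicity in $q$.
By (a), $\cN:X\to Y$ is a continuous polynomial.
By (b), $\cB$ is a real-analytic map into $Z_0$ near each $H_\lambda\in X$.
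Indeed, $h_p(\cdot,0)$ and $1+h_q^2(\cdot,0)$ are then close to positive constants in the Banach algebra $Z_0$, so their powers are given by convergent binomial series.
Writing $a=a_\lambda$ and using $(a^3)'=-3\gamma a$, we find
\begin{equation}\label{LIN}
\begin{aligned}
\cN'(H_\lambda)w&=w_{pp}+a^{-2}w_{qq}-3\gamma a^{-2}w_p=a^{-3}\big((a^3w_p)_p+aw_{qq}\big),\\
\cB'(H_\lambda)w&=\big(gw-\sigma w_{qq}-\lambda^{3/2}w_p\big)\big|_{p=0}.
\end{aligned}
\end{equation}

\paragraph{\bf The Dirichlet problem}
The next lemma takes the place of elliptic theory.

\begin{lemma}\label{L:1}
Let $\lambda>\lambda_+$ and $a=a_\lambda$.
For all integers $j\geq0$, all $f\in L_\infty(I)$, and all $b\in\R$, the problem
\begin{equation}\label{ODE}
(a^3w')'-j^2aw=f\quad\text{in $I$},\qquad w(p_0)=0,\qquad w(0)=b,
\end{equation}
has a unique solution $w\in W^2_\infty(I)$.
It satisfies $|w|_j\leq C(\|f\|_\infty+\la j\ra^2|b|)$, with $C$ independent of $j$, $f$, and $b$.
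\end{lemma}

\begin{proof}
If $f=0$ and $b=0$, multiplying by $w$ and integrating gives $w=0$.
Hence, in the initial value problem at $p_0$, the affine map $w'(p_0)\mapsto w(0)$ is injective and therefore bijective.
This proves existence and uniqueness.
For $j=0$ the estimate follows by integrating twice.

Let $j\geq1$ and $M:=\max\{|b|,j^{-2}\|f/a\|_\infty\}$.
Suppose that the set $\{w>M\}$ has a component $(p_1,p_2)$.
Then $w(p_1)=w(p_2)=M$, so $w'(p_1)\geq0\geq w'(p_2)$.
This is impossible, because $(a^3w')'=a(j^2w+f/a)>0$ almost everywhere in $(p_1,p_2)$.
The same argument applies to $-w$, and so $\|w\|_\infty\leq M$.
With $r:=\|f\|_\infty+j^2|b|$ and $z:=a^3w'$, this bound and the equation give
\[
j^2\|w\|_\infty+\|z'\|_\infty\leq Cr.
\]
Every point of $I$ lies in a subinterval of length $|p_0|/j$.
By the mean value theorem, this subinterval contains a point where $|w'|\leq2j\|w\|_\infty/|p_0|$.
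Consequently,
\[
\|z\|_\infty\leq Cj\|w\|_\infty+|p_0|\,j^{-1}\|z'\|_\infty\leq Cr/j.
\]
Since $w'=a^{-3}z$ and $w''=a^{-3}z'+3\gamma a^{-5}z$, the estimate follows.
\end{proof}

Let $v_j=v_j(\cdot;\lambda)$ be the solution of \eqref{ODE} with $f=0$ and $b=1$.
For $\mu\geq0$ we introduce the Dirichlet energy
\begin{equation}\label{D}
D(\lambda,\mu):=\inf\Big\{\int_I\big(a_\lambda^3v'^2+\mu a_\lambda v^2\big)\,dp\,:\,v\in H^1(I),\ v(p_0)=0,\ v(0)=1\Big\}.
\end{equation}
When $\mu=j^2$, the function $v_j$ is orthogonal to $H^1_0(I)$ with respect to the quadratic form in \eqref{D}, so it is the minimizer.
Integration by parts and Lemma \ref{L:1} yield
\begin{equation}\label{DN}
0<D(\lambda,j^2)=\lambda^{3/2}v_j'(0)\leq C(\lambda)\la j\ra.
\end{equation}
We set
\[
d_j(\lambda):=g+\sigma j^2-D(\lambda,j^2).
\]

\begin{prop}\label{P:1}
Let $\lambda_*>\lambda_+$.
On a neighborhood of $(\lambda_*,0)$ in $\R\times Z_2$ there is a real-analytic map $S$ into $X$ such that $S(\lambda,0)=H_\lambda$ and such that $h=S(\lambda,\eta)$ satisfies \eqref{PBC} and
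\[
\cN(h)=0,\qquad h(\cdot,0)=H_\lambda(0)+\eta.
\]
The map $\cF(\lambda,\eta):=\cB(S(\lambda,\eta))-Q(\lambda)/2\in Z_0$ is real-analytic, $\cF(\lambda,0)=0$, and
\begin{equation}\label{MULT}
\p_\eta\cF(\lambda,0)\Big[\sum_{j\in J}\eta_j\cos(jq)\Big]=\sum_{j\in J}d_j(\lambda)\eta_j\cos(jq).
\end{equation}
\end{prop}

\begin{proof}
Define $G:X\to Y\times Z_2$ by $G(h):=(\cN(h),h(\cdot,0))$.
By \eqref{LIN}, the equation $G'(H_\lambda)w=(f,b)$ means that each coefficient $w_j$ solves \eqref{ODE} with data $a^3f_j$ and $b_j$.
Multiplying the estimate of Lemma \ref{L:1} by $e^j$ and summing over $J$, we see that $G'(H_\lambda)$ is an isomorphism for every $\lambda>\lambda_+$.
Let $G^{-1}$ be the real-analytic local inverse of $G$ at $H_{\lambda_*}$, and put
\[
S(\lambda,\eta):=G^{-1}(0,H_\lambda(0)+\eta).
\]
The numbers $H_\lambda(0)$ and $Q(\lambda)$ depend analytically on $\lambda$, so $S$ and $\cF$ are real-analytic near $(\lambda_*,0)$.
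Since $H_\lambda\in X$ is continuous in $\lambda$ and $G(H_\lambda)=(0,H_\lambda(0))$, we have $S(\lambda,0)=H_\lambda$ and $\cF(\lambda,0)=0$.
Condition \eqref{PBC} holds on a sufficiently small neighborhood, by (a).
Finally, differentiating $G(S(\lambda,\eta))=(0,H_\lambda(0)+\eta)$ at $\eta=0$ gives $\p_\eta S(\lambda,0)[\cos(jq)]=v_j(p)\cos(jq)$.
Now \eqref{MULT} follows from \eqref{LIN} and \eqref{DN}.
\end{proof}

Every zero $(\lambda,\eta)$ of $\cF$ thus gives a solution $S(\lambda,\eta)\in X$ of \eqref{PB}-\eqref{PBC} with $Q=Q(\lambda)$.
Since $m$ and $\lambda_*$ were arbitrary, \eqref{MULT} also shows that each $d_j$ is real-analytic on $(\lambda_+,\infty)$.

\section{Local bifurcation of strong solutions}\label{Sec:4}

\paragraph{\bf The dispersion relation}
All the information needed about the symbol is contained in one lemma.

\begin{lemma}\label{L:2}
There is an integer $n\geq1$, with $n=1$ if \eqref{d2} holds, such that for each $m\geq n$ there are $\lambda_m>\lambda_0$ and $c_m>0$ with
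\[
d_m(\lambda_m)=0,\qquad d_m'(\lambda_m)<0,\qquad |d_j(\lambda_m)|\geq c_m\la j\ra^2\quad\text{for $j=0,2m,3m,\ldots$}
\]
\end{lemma}

\begin{proof}
For $\tilde\lambda>\lambda>\lambda_+$ we have $a_{\tilde\lambda}^2/a_\lambda^2\geq(\tilde\lambda-\lambda_-)/(\lambda-\lambda_-)>1$.
Hence, by \eqref{D},
\[
D(\tilde\lambda,j^2)\geq\Big(\frac{\tilde\lambda-\lambda_-}{\lambda-\lambda_-}\Big)^{1/2}D(\lambda,j^2).
\]
Letting $\tilde\lambda\searrow\lambda$ and $\tilde\lambda\to\infty$, we find that $d_j'<0$ everywhere and that $d_j(\lambda)\to-\infty$ as $\lambda\to\infty$, for every $j\geq0$.

By \eqref{L0} we have $v_0(p;\lambda_0)=g\int_{p_0}^pa_{\lambda_0}^{-3}\,ds$.
Thus $D(\lambda_0,0)=g$, that is, $d_0(\lambda_0)=0$.
By \eqref{DN} and $\sigma>0$, there is $n$ such that $d_m(\lambda_0)>0$ for all $m\geq n$.
If \eqref{d2} holds, we may take $n=1$, because inserting $v_0(\cdot;\lambda_0)$ in \eqref{D} gives
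\[
D(\lambda_0,m^2)\leq g+m^2\int_Ia_{\lambda_0}v_0^2\,dp<g+\sigma m^2\qquad\text{for all $m\geq1$}.
\]
For $m\geq n$ the function $d_m$ therefore has a zero $\lambda_m>\lambda_0$, and $\delta:=-d_0(\lambda_m)$ is positive.

As an infimum of affine functions, $D(\lambda_m,\cdot)$ is concave.
So $\mu\mapsto g+\sigma\mu-D(\lambda_m,\mu)$ is convex, and it takes the values $-\delta$ at $\mu=0$ and $0$ at $\mu=m^2$.
For $\mu\geq m^2$ its graph lies above the line through these two points.
This gives
\[
d_j(\lambda_m)\geq\delta\Big(\frac{j^2}{m^2}-1\Big)\geq\frac{3\delta}{4m^2}\,j^2\qquad\text{for $j\geq2m$},
\]
which, together with $|d_0(\lambda_m)|=\delta$, completes the proof.
\end{proof}

\paragraph{\bf The bifurcating curves}
We can now prove the existence result.

\begin{proof}[Proof of Theorem \ref{MT}]
Take $n$ from Lemma \ref{L:2}, fix $m\geq n$, and apply Proposition \ref{P:1} with $\lambda_*=\lambda_m$.
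Let $\tilde Z_2:=\{\zeta\in Z_2\,:\,\zeta_m=0\}$.
Since $\cF(\lambda,0)=0$, the map
\[
\Psi(s,\lambda,\zeta):=s^{-1}\cF\big(\lambda,s(\cos(mq)+\zeta)\big)\in Z_0
\]
extends real-analytically to a neighborhood of $(0,\lambda_m,0)$ in $\R\times\R\times\tilde Z_2$, with
\[
\Psi(0,\lambda,\zeta)=\p_\eta\cF(\lambda,0)[\cos(mq)+\zeta].
\]
By \eqref{MULT}, $\Psi$ vanishes at $(0,\lambda_m,0)$, and its derivative with respect to $(\lambda,\zeta)$ at this point is
\[
(t,\zeta)\mapsto t\,d_m'(\lambda_m)\cos(mq)+\sum_{j\in J\setminus\{m\}}d_j(\lambda_m)\zeta_j\cos(jq).
\]
By Lemma \ref{L:2} this is an isomorphism from $\R\times\tilde Z_2$ onto $Z_0$.
The implicit function theorem provides $\e>0$ and a real-analytic curve $(\lambda(s),\zeta(s))$, $|s|<\e$, with $(\lambda(0),\zeta(0))=(\lambda_m,0)$ and $\Psi(s,\lambda(s),\zeta(s))=0$.
Then
\[
h(s):=S\big(\lambda(s),s(\cos(mq)+\zeta(s))\big),\qquad|s|<\e,
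\]
is a real-analytic curve in $X$ of solutions of \eqref{PB}-\eqref{PBC} with $Q=Q(\lambda(s))$.
It passes through the laminar flow $h(0)=H_{\lambda_m}$.
Properties $(i)$ and $(ii)$ hold for all elements of $X$, by (a) and (c).

It remains to describe the profile
\[
h(s)(\cdot,0)=H_{\lambda(s)}(0)+s\big(\cos(mq)+\zeta(s)\big)
\]
for $s\neq0$.
We decrease $\e$ so that $\|\zeta(s)\|_{Z_2}<1$.
Since $|\sin(jq)|\leq(j/m)|\sin(mq)|$ for $j\in J$, we have
\[
|\p_q\zeta(s)|\leq\|\zeta(s)\|_{Z_2}|\sin(mq)|.
\]
The slope of the profile therefore has the same sign as $-s\sin(mq)$.
So the profile is strictly monotone between consecutive multiples of $\pi/m$, and these points are alternately crests and troughs.
As $h(s)$ is even and $2\pi/m$-periodic in $q$, its minimal period is $2\pi/m$, it has one crest and one trough per period, and it is symmetric about each crest line.
We let $\cC_k$ be the curve obtained for $m=kn$.
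\end{proof}

\section{Regularity of weak solutions}\label{Sec:5}

The waves constructed above have analytic streamlines by the choice of $X$.
We now show that all weak solutions have this property, even if the vorticity function is only integrable.
Throughout this section $\gamma\in L_1(I)$, $Q\in\R$, and $\alpha\in(0,1)$ are fixed.
We set
\[
F(\xi):=\Big(\frac{\xi_1}{\xi_2},-\frac{1+\xi_1^2}{2\xi_2^2}\Big),\qquad
R(u):=\frac{\big(1+u_q^2+(2gu-Q)u_p^2\big)(1+u_q^2)^{3/2}}{2\sigma u_p^2}\Big|_{p=0}.
\]
With $\nabla=(\p_q,\p_p)$, the first equation of \eqref{PB} has the divergence form $\dv F(\nabla h)=\gamma$.

\begin{defn}\label{D:1}
A function $h\in C^{1+\alpha}(\ov\0)$ satisfying \eqref{PBC} is a {\em weak solution} of \eqref{PB} if $\dv F(\nabla h)=\gamma$ in the sense of distributions, $h=0$ on $p=p_0$, and $\eta:=h(\cdot,0)$ belongs to $C^2(\s)$ and satisfies $\eta''=R(h)$.
\end{defn}

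In \cite{MM14} the last requirement is written in the equivalent form $\eta=(1-\p_q^2)^{-1}(\eta-R(h))$.
The following is Theorem 5.1 of that paper.

\begin{thm}[Regularity result]\label{MT2}
If $h\in C^{1+\alpha}(\ov\0)$ is a weak solution, then $\p_q^lh\in C^{1+\alpha}(\ov\0)$ for all $l\in\N$, and there is $L>1$ such that
\[
\|\p_q^lh\|_{1+\alpha}\leq L^{l-2}(l-3)!\qquad\text{for all $l\geq3$}.
\]
In particular, all streamlines, including the surface, are real-analytic graphs.
\end{thm}

For $\beta\in(0,1)$ we use the Banach spaces
\[
\bX_\beta:=\{u\in C^{1+\beta}(\ov\0)\,:\,u(\cdot,p_0)=0\},\qquad
\bY_\beta:=\{\dv\phi\,:\,\phi\in C^\beta(\ov\0)^2\},
\]
the second with the quotient norm.
We need one result from linear Schauder theory, namely \cite[Theorem 8.34]{GT01}, applied after mapping $\0$ onto an annulus.
It states that if $A$ is a uniformly positive definite matrix with entries in $C^\beta(\ov\0)$, then
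\begin{equation}\label{SCH}
\bX_\beta\ni u\mapsto\big(\dv(A\nabla u),u(\cdot,0)\big)\in\bY_\beta\times C^{1+\beta}(\s)
\end{equation}
is bijective, and hence an isomorphism.

\begin{proof}[Proof of Theorem \ref{MT2}]
For $N\geq1$ and $\varphi=\sum_{j\in\Z}\hat\varphi_je^{ijq}$ let
\[
P_N\varphi:=\sum_{|j|\leq N}\hat\varphi_je^{ijq},\qquad K_N\varphi:=-\sum_{|j|>N}j^{-2}\hat\varphi_je^{ijq}.
\]
The operator $K_N$ is a convolution whose kernel has $H^1(\s)$-norm $O(N^{-1/2})$, by Parseval's identity.
Hence its norm from $C^\beta(\s)$ to $C^{1+\beta}(\s)$ is $O(N^{-1/2})$.

For $\beta\in\{\alpha/2,\alpha\}$ consider the map
\[
\cG(u):=\big(\dv F(\nabla u),\,u(\cdot,0)-K_NR(u)\big)
\]
from $\{u\in\bX_\beta\,:\,\min u_p>0\}$ to $\bY_\beta\times C^{1+\beta}(\s)$.
It is real-analytic, because H\"older spaces are Banach algebras and only products and powers of positive functions occur.
The matrix
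\[
A:=F'(\nabla h)=\begin{pmatrix}1/h_p&-h_q/h_p^2\\-h_q/h_p^2&(1+h_q^2)/h_p^3\end{pmatrix}
\]
has entries in $C^\alpha(\ov\0)$ and determinant $h_p^{-4}$, and so it is uniformly positive definite.
The derivative $\cG'(h)$ differs from the isomorphism \eqref{SCH} by $(0,-K_NR'(h))$, which has norm $O(N^{-1/2})$.
We fix $N$ so large that $\cG'(h)$ is an isomorphism for both values of $\beta$.
Then $\cG$ is a real-analytic diffeomorphism near $h$, both in $\bX_\alpha$ and in $\bX_{\alpha/2}$.

The translates $h^\tau:=h(\cdot+\tau,\cdot)$ are weak solutions too.
Since $K_N\eta''=\eta-P_N\eta$, they satisfy
\[
\cG(h^\tau)=\big(\gamma,(P_N\eta)(\cdot+\tau)\big)=:y(\tau).
\]
Here $\gamma=\dv F(\nabla h)\in\bY_\alpha$, and $y$ is a trigonometric polynomial in $\tau$ with values in $\bY_\alpha\times C^{1+\alpha}(\s)$.
Applying the local inverse of $\cG$ in $\bX_\alpha$, we obtain for small $|\tau|$ a real-analytic curve $u(\tau)\in\bX_\alpha$ with $u(0)=h$ and $\cG(u(\tau))=y(\tau)$.
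As $\tau\to0$, both $u(\tau)$ and $h^\tau$ converge to $h$ in $\bX_{\alpha/2}$, the latter because $\|h^\tau-h\|_{1+\alpha/2}\leq C|\tau|^{\alpha/2}\|h\|_{1+\alpha}$.
Since $\cG$ is injective near $h$ in that space, $h^\tau=u(\tau)$ for small $|\tau|$.

Thus $\tau\mapsto h^\tau\in C^{1+\alpha}(\ov\0)$ is real-analytic near $\tau=0$.
Evaluation at the points of $\ov\0$ shows that its $l$-th derivative at $0$ is $\p_q^lh$.
Hence there is $M\geq1$ with $\|\p_q^lh\|_{1+\alpha}\leq M^{l+1}l!$ for all $l$.
For $l\geq3$ we have $l+1\leq4(l-2)$ and $l!\leq l^3(l-3)!\leq27^{l-2}(l-3)!$, so the estimate holds with $L:=27M^4$.
\end{proof}

\end{document}
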